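\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fu{\mathfrak{u}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\p{\partial}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[The submaximal CR-symmetry bound]{A short proof of the submaximal symmetry bound for CR-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov proved that a non-flat Levi-nondegenerate CR-structure of hypersurface type and CR-dimension $n>1$ has at most $n^2+4$ independent symmetries, at most $n^2+3$ if it is Levi-definite, and that these bounds are attained. We derive this from the basic properties of the Cartan connection by two elementary observations on the Chern--Moser quartic. The proof needs no highest weight theory, no classification of subalgebras and no computer calculation.
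\end{abstract}

\maketitle

\section*{Introduction and Main Result}

Let $M$ be a smooth manifold of dimension $2n+1$ with a Levi-nondegenerate CR-structure of hypersurface type. This means that $M$ carries a contact distribution $C$ with a complex structure $J$ whose $i$-eigenbundle is involutive. We assume neither analyticity nor embeddability. The structure is called Levi-definite or Levi-indefinite according to the signature of its Levi form. A symmetry is a vector field whose local flow preserves $(C,J)$.

By the work of Cartan, Tanaka \cite{T} and Chern--Moser \cite{CM}, such a structure has a canonical Cartan connection. Its curvature $\kappa$ vanishes identically exactly when $M$ is locally equivalent to a quadric, and then the local symmetry algebra has dimension $n^2+4n+3$. For $n>1$ the largest dimension compatible with $\kappa\not\equiv0$ was found by Kruglikov \cite{K}.

\begin{thm}
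Let $(M,C,J)$ be as above, with $M$ connected and $n>1$, and let $\kappa$ be nonzero at some point. Then the dimension of the symmetry algebra does not exceed $n^2+4$ if $M$ is Levi-indefinite, and $n^2+3$ if $M$ is Levi-definite. These values are attained for every $n>1$ and every signature.
\end{thm}

The bounds also hold for germs of symmetries at a point with $\kappa\ne0$, since finitely many germs are defined on a common connected neighborhood. They hold for the automorphism group, whose Lie algebra consists of the complete symmetries. The models below attain them in all three senses.

The proof in \cite{K} rests on the general theory of Kruglikov--The \cite{KT1}. That theory bounds the symmetry algebra by a Tanaka prolongation, reduces the estimate to a lowest weight vector in the complexified curvature module, and computes this vector by Kostant's theorem. The definite case is then treated in \cite{K} either through real forms, or through a list of large subgroups of $U(n)$ \cite{IK} and a computer check. For real-analytic hypersurfaces, the corresponding dimensions of stability groups had been studied by Ezhov--Isaev \cite{EI}, who used normal forms, \cite{IK}, and Dynkin's classification of maximal subgroups.

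We work instead with a single polynomial. The Chern--Moser tensor at a point is a real quartic $F$ on $\C^n$, and if $F\neq0$ it is not divisible by the Levi form $Q$. This has two consequences. First, an isotropy symmetry is determined by its linear part on $C$. Second, for some $z$ the vectors $z$ and $\nabla F(z)$ span a complex plane, and an isometry of $Q$ that preserves $F$ and fixes $z$ is the identity on this plane. The result is the count
$$
(2n+1)+(2n-2)+(n-2)^2=n^2+3,
$$
to which dilations add at most $1$, and nothing in the definite case.

The first consequence is known. For analytic hypersurfaces it goes back to Beloshapka \cite{B} and Loboda \cite{L1}, and in the smooth case it is the prolongation rigidity of \cite{KT1,KT2}. Our relation (\ref{prol}) is a special case of \cite[Theorem 3.3]{KT2}, and the idea of obtaining it by differentiating the curvature comes from there. Counting dimensions by fixing vectors one after another is classical in the study of isometry groups, cf.\ \cite{Ko}, and the models are locally those of \cite{K}. The simplification lies in the divisibility argument of Proposition~\ref{P1} and the gradient argument of Proposition~\ref{P2}, which replace all the representation theory.

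\section{Proof: the general bound and the indefinite model}\label{S1}

We first fix notation and state the classical facts to be used. Let $V=\C^n$ carry a Hermitian form $\ip{\cdot}{\cdot}$ with the signature of the Levi form, linear in the first argument. Put $Q(z)=\ip zz$, and let $\fu(V)$ be the algebra of skew-Hermitian operators. The symmetry algebra $\g=\g_{-2}\oplus\dots\oplus\g_2$ of the quadric $\Im w=Q(z)$ is given by the following holomorphic vector fields, where $y,a\in V$, $A\in\fu(V)$, $t\in\R$:
\begin{align*}
\g_{-2}:&\quad \R\,\p_w,\\
\g_{-1}:&\quad Y_y=y\cdot\p_z+2i\ip zy\,\p_w,\\
\g_0:&\quad L_{A,t}=(Az+tz)\cdot\p_z+2tw\,\p_w,\\
\g_1:&\quad Z_a=\bigl(\ip za z+\tfrac i2wa\bigr)\cdot\p_z+\ip za w\,\p_w,\\
\g_2:&\quad \R\,W,\qquad W=wz\cdot\p_z+w^2\p_w.
\end{align*}
Put $\fp_+=\g_1\oplus\g_2$ and $\fp=\g_0\oplus\fp_+$. In coordinates with $Q=\sum\epsilon_j|z_j|^2$, $\epsilon_j=\pm1$, let $\Delta=\sum\epsilon_j\p_{z_j}\p_{\bar z_j}$. Denote by $\cH$ the space of real polynomials $F$ of bidegree $(2,2)$ in $(z,\bar z)$ with $\Delta F=0$. By the bidegree condition,
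\begin{equation}\label{euler}
dF_z(\lambda z)=4\Re(\lambda)\,F(z),\qquad\lambda\in\C.
\end{equation}
Viewing its elements as $\g_{-2}$-valued quartics on $\g_{-1}$ makes $\cH$ a $\fp$-module:
\begin{equation}\label{action}
(L_{A,t}\cdot F)(z)=dF_z(Az)+2tF(z),\qquad \fp_+\cdot F=0.
\end{equation}

The solution of the equivalence problem (\cite{CM}; see also \cite[\S\S1.5, 4.2.4]{CS}) provides the following.
\begin{itemize}
\item[(a)] There is a principal bundle $\cG\to M$ with a $\g$-valued Cartan connection $\omega$. The vector fields $D_X=\omega^{-1}(X)$, $X\in\g$, trivialize $T\cG$, and $[D_X,D_Y]=D_{[X,Y]}$ for $X\in\fp$, $Y\in\g$.
\item[(b)] The lowest component of $\kappa$ is the trace-free Chern--Moser tensor $S_{\alpha\bar\beta\gamma\bar\delta}$. Written as a quartic, it is an equivariant function $S:\cG\to\cH$, so that $D_XS=-X\cdot S$ for $X\in\fp$. For $n>1$ the Bianchi identities show that $S\equiv0$ implies $\kappa\equiv0$.
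\item[(c)] Every symmetry lifts canonically to a vector field $\xi$ on $\cG$ preserving $\omega$. Thus $[\xi,D_X]=0$ for all $X\in\g$, and $\xi S=0$.
\end{itemize}

Under the assumptions of the Theorem, (b) gives a point $u\in\cG$ with $F:=S(u)\ne0$. We fix it from now on. By (c), the zero set of a lifted symmetry $\xi$ is invariant under the flows of all $D_X$, so it is open as well as closed. Each component of $\cG$ projects onto $M$. Hence $\xi\mapsto\omega(\xi(u))$ identifies the symmetry algebra with a linear subspace $\ff\subset\g$, and we have to estimate $\dim\ff$.

\begin{lem}\label{L1}
The polynomial $F$ is not divisible by $Q$.
\end{lem}

\begin{proof}
If $F=QG$ with $G$ quadratic, then $0=\Delta F=(n+2)G+Q\,\Delta G$. Applying $\Delta$ again gives $(2n+2)\Delta G=0$. So $G=0$, contrary to $F\ne0$.
\end{proof}

\begin{prop}\label{P1}
We have $\ff\cap\fp_+=0$.
\end{prop}

\begin{proof}
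Let $\xi$ be a lifted symmetry with $\xi(u)=D_Z(u)$, where $Z=Z_a+cW$. For any $Y\in\g$ we have $\xi D_YS=D_Y\xi S=0$, while $D_ZS\equiv0$ by (b). Therefore at the point $u$
$$
0=D_ZD_YS=D_YD_ZS+D_{[Z,Y]}S=D_{[Z,Y]}S.
$$
In particular,
\begin{equation}\label{prol}
[Y,Z]\cdot F=0\quad\text{whenever }[Y,Z]\in\fp.
\end{equation}
Take $Y=Y_y$. Then $[Y_y,W]\in\g_1$ acts trivially, and $[Y_y,Z_a]=L_{A,t}$ with
$$
Az=\ip za y-\ip zy a+i\Im\ip ya\,z,\qquad t=\Re\ip ya.
$$
So $dF_z(Az)+2tF(z)=0$ for all $y,z\in V$. Setting $y=z$ and using (\ref{euler}), we obtain
$$
6\Re\ip za\,F(z)=Q(z)\,dF_z(a).
$$
The real quadratic form $Q$ has rank $2n>2$, so it is irreducible. By Lemma~\ref{L1} it must divide the linear form $\Re\ip za$, whence $a=0$.

Now $Z=cW$, and we may take $Y=\p_w$ in (\ref{prol}). Since $[\p_w,W]=L_{0,1}$, we get $2cF=0$. Thus $Z=0$.
\end{proof}

The subspace $\ff\cap\fp$ has codimension at most $2n+1$ in $\ff$. It annihilates $F$ by (b) and (c), and it projects injectively to $\g_0$ by Proposition~\ref{P1}. Hence
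\begin{equation}\label{count}
\dim\ff\le 2n+1+\dim\fa_0,\qquad \fa_0=\{L\in\g_0: L\cdot F=0\}.
\end{equation}
By (\ref{action}), the single equation $t=0$ cuts out of $\fa_0$ the subalgebra
$$
\fk=\{A\in\fu(V): F\circ e^{sA}=F\text{ for all }s\in\R\}.
$$
To estimate $\fk$ we use a fact from linear algebra. For a complex subspace $E\subset V$ of dimension $m$, degenerate or not,
\begin{equation}\label{herm}
\dim\{A\in\fu(V):A|_E=0\}=(n-m)^2,
\end{equation}
because $A\mapsto i\ip{A\,\cdot}{\cdot}$ identifies these operators with the Hermitian forms on $V/E$.

\begin{prop}\label{P2}
In every signature, $\dim\fk\le(2n-2)+(n-2)^2=n^2-2n+2$.
\end{prop}

\begin{proof}
Take gradients with respect to the nondegenerate real form $\Re\ip\cdot\cdot$. Then $\nabla Q(z)=2z$, and (\ref{euler}) says that $\ip z{\nabla F(z)}=4F(z)$. If $Q(z)\ne0$ and $\nabla F(z)\in\C z$, it follows that $\nabla F(z)=4F(z)z/Q(z)$, which means that $z$ is a critical point of $F/Q^2$. By Lemma~\ref{L1} this function is not constant on any open set. So we can fix $z$ such that $z$ and $v=\nabla F(z)$ are linearly independent over $\C$.

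Consider the linear map $\fk\to V$, $A\mapsto Az$. Since $e^{sA}$ preserves $Q$ and $F$, we have $\Re\ip{Az}z=\Re\ip{Az}v=0$. Thus the image has real dimension at most $2n-2$. If $Az=0$, then the isometries $e^{sA}$ fix $z$ and preserve $F$, so they fix $v=\nabla F(z)$. Hence $A$ vanishes on $\C z\oplus\C v$, and by (\ref{herm}) the kernel has dimension at most $(n-2)^2$.
\end{proof}

Since $\dim\fa_0\le\dim\fk+1$, inequality (\ref{count}) now gives
$$
\dim\ff\le(2n+1)+(n^2-2n+2)+1=n^2+4.
$$
For sharpness, write an arbitrary indefinite Hermitian form as
$$
Q(z)=2\Re(z_1\bar z_2)+\sum_{j=3}^n\epsilon_j|z_j|^2,\qquad\epsilon_j=\pm1.
$$
The following model appears in \cite{EI,K}, and for $n=2$ in \cite{W}.

\begin{lem}\label{L2}
The hypersurface $\Im w=Q(z)+|z_1|^4$ in $\C^{n+1}$ is non-flat, its Levi form has the signature of $Q$, and it has $n^2+4$ independent complete symmetries.
\end{lem}

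\begin{proof}
The Levi matrix is obtained from that of $Q$ by placing $4|z_1|^2$ in the entry $(1,1)$. This changes neither the determinant nor the signature. Non-flatness is checked in the Appendix. Let $\rho=\Im w-Q(z)-|z_1|^4$. Each of the following holomorphic fields $X$ satisfies $(X+\bar X)\rho\in\R\rho$.
\begin{itemize}
\item The field $\p_w$ and the fields $Y_y-2\bar y_1z_1^2\,\p_{z_2}$, $y\in V$. Indeed, $Y_y+\bar Y_y$ annihilates $\Im w-Q$, and the remaining terms of $X\rho$ add up to $2\bar y_1z_1^2\bar z_1-2y_1z_1\bar z_1^2$, which is imaginary.
\item The fields $L_{A,0}$ with $Ae_2=0$, where $e_2$ is the second basis vector. They preserve $Q$ and $z_1=\ip z{e_2}$. By (\ref{herm}) they form a space of dimension $(n-1)^2$.
\item The rotation $iz\cdot\p_z$ and the dilation
$z_1\p_{z_1}+3z_2\p_{z_2}+2\sum_{j\ge3}z_j\p_{z_j}+4w\p_w$.
\end{itemize}
The first family has $2n+1$ independent values at the origin, where the other fields vanish. The last two fields multiply $z_1$ by $i$ and by $1$, whereas the second family annihilates $z_1$. So we have $(2n+1)+(n-1)^2+2=n^2+4$ symmetries, independent over $\R$. They are complete, since the equations of their flows are linear or are solved by successive integration of polynomials.
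\end{proof}

This proves the Theorem for Levi-indefinite structures.

\section{Proof: the definite bound and model}\label{S2}

Everything up to the bound $n^2+4$ was independent of the signature. In the definite case it only remains to exclude dilations.

\begin{prop}\label{P3}
If $Q$ is definite, then $\fa_0=\fk$.
\end{prop}

\begin{proof}
Let $L_{A,t}\in\fa_0$, and let $z$ maximize $|F|$ on the sphere $|Q|=1$. The vector $Az$ is tangent to this sphere, so $dF_z(Az)=0$. By (\ref{action}) we get $2tF(z)=0$, and so $t=0$.
\end{proof}

Now (\ref{count}) and Proposition~\ref{P2} give $\dim\ff\le n^2+3$. For sharpness we take the model of \cite{K} (for $n=2$ see \cite{L2}) in a global form, where its symmetries are evident and complete. It is the boundary of a Fock--Bargmann--Hartogs domain, and the automorphisms below are those described in \cite{KNY}.

\begin{lem}\label{L3}
The hypersurface $|\zeta|^2=e^{-|\eta|^2}$, where $(\zeta,\eta)\in\C^2\times\C^{n-1}$, is Levi-definite and non-flat, and it admits a group of automorphisms of dimension $n^2+3$.
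\end{lem}

\begin{proof}
The hypersurface is diffeomorphic to $S^3\times\C^{n-1}$. It is preserved by the maps
$$
(\zeta,\eta)\mapsto\bigl(e^{-\ip{U'\eta}b-|b|^2/2}\,U\zeta,\ U'\eta+b\bigr),
$$
where $U\in U(2)$, $U'\in U(n-1)$, $b\in\C^{n-1}$. These form a group of dimension $4+(n-1)^2+2(n-1)=n^2+3$, acting effectively and transitively. Near the point $\zeta=(1,0)$, $\eta=0$ substitute $\zeta=e^{iw/2}(1,z_1)$, $\eta=(z_2,\dots,z_n)$. The equation becomes
$$
\Im w=\log(1+|z_1|^2)+|\eta|^2=|z|^2-\tfrac12|z_1|^4+\tfrac13|z_1|^6-\dots
$$
So the Levi form is definite at this point, and hence everywhere. Non-flatness follows from the Appendix.
\end{proof}

This completes the proof of the Theorem.

\section{Concluding remarks}\label{S3}

The point $u$ was subject only to the condition $S(u)\ne0$. So at every point of $M$ where the Chern--Moser tensor is nonzero, the isotropy algebra has dimension at most $n^2-2n+3$, and at most $n^2-2n+2$ in the definite case. Consequently a structure attaining the bound of the Theorem is locally homogeneous near each such point.

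The proof of Proposition~\ref{P2} also shows why no exceptional cases arise. The large subgroups that need separate attention in a proof by classification, such as $SU(n)\subset U(n)$ or $Sp(2)\subset U(4)$, have open orbits on the level sets of $Q$. The estimate $\dim(\fk\cdot z)\le2n-2$ excludes them all at once.

As in the main theorem of \cite{K}, we have assumed $J$ integrable. The last section of that paper comments on non-integrable structures. These have an additional torsion invariant, and we do not consider them.

\appendix
\section{Non-flatness of the models}

That both models are curved can be read off from their Chern--Moser normal forms. Here is a direct verification.

\begin{lem}
Let $n>1$, and let $\varphi=Q(z)+\sum_{m\ge2}c_m|z_1|^{2m}$ be a convergent real series with $c_2\neq0$. Then the hypersurface $\Im w=\varphi$ is not flat in any neighborhood of the origin.
\end{lem}

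\begin{proof}
A flat real-analytic hypersurface is locally biholomorphic to the quadric of the same signature \cite{CM}, and the quadric is homogeneous. So flatness would give a local biholomorphism $(f,g)$ of $V\times\C$, fixing the origin, such that
$$
\Im g-Q(f)=h\cdot(\Im w-\varphi)
$$
with $h$ real-analytic and $h(0)\ne0$. Put $w=0$. Expand $f=f_1+f_2+\dots$ by degree in $z$, and $h=\sum h_{pq}$ by bidegree in $(z,\bar z)$. Since $\Im g$ has no mixed terms, the bidegrees $(1,1)$, $(2,1)$, $(2,2)$ give
$$
Q(f_1)=h_{00}Q,\qquad \ip{f_2}{f_1}=h_{10}Q,\qquad Q(f_2)=h_{11}Q+c_2h_{00}|z_1|^4.
$$
By the first equation the linear map $f_1$ is invertible. With $\ell=h_{10}/h_{00}$ the second reads $\ip{f_2-\ell f_1}{f_1}=0$, and differentiation in $\bar z$ gives $f_2=\ell f_1$. Then $Q(f_2)=|\ell|^2h_{00}Q$, so by the third equation $Q$ divides $z_1^2\bar z_1^2$. This is impossible, because $Q$ depends on $z_2$.
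\end{proof}

\end{document}
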